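# A short proof of the localisation inequality for categorical entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae, Choa, Jeong, Karabas and Lee proved that the entropy of an exact endofunctor is at least its entropy on a Verdier quotient, and at most the larger of its entropies on the quotient and on the subcategory. We give a short proof. We normalise the complexity function along the iterates of the functor, and show that the limiting function descends to the quotient. No tower has to be lifted from the quotient. The argument also gives an exact formula, which does not require the subcategory to have a generator.

## 1. Introduction

Fix $t\in\mathbb R$. Let $G$ and $X$ be objects of a triangulated category $\mathcal T$. A *$G$-tower for $X$* is a sequence
$$0=X_0\to X_1\to\dots\to X_r\cong X\oplus X'\qquad (r\ge 0,\ X'\in\mathcal T)$$
in which the cone of each $X_{i-1}\to X_i$ is isomorphic to a shift $G[d_i]$. Its *weight* is $\sum_i e^{d_it}$. The *complexity* $\delta_{\mathcal T}(G,X)$ is the infimum of the weights of all such towers. The object $G$ is a *split-generator* if every object has a $G$-tower. In that case the *entropy* of an exact endofunctor $\Phi$ is
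$$h_t(\Phi)=\lim_{n\to\infty}\frac1n\log\delta_{\mathcal T}(G,\Phi^nG)\in[-\infty,\infty),$$
where $\log 0=-\infty$. These definitions are due to Dimitrov, Haiden, Katzarkov and Kontsevich, who showed that the limit exists and does not depend on $G$ [DHKK, §2].

Throughout, $\mathcal C$ is a triangulated category with a split-generator $G$, and $\mathcal D\subset\mathcal C$ is a full triangulated subcategory, not necessarily thick. The functor $\Phi\colon\mathcal C\to\mathcal C$ is exact and satisfies $\Phi(\mathcal D)\subset\mathcal D$. It induces endofunctors $\Phi_{\mathcal D}$ of $\mathcal D$ and $\Phi_{\mathcal C/\mathcal D}$ of the Verdier quotient.

**Theorem A** ([BCJKL, Theorem 1.1]). *Suppose that $\mathcal D$ has a split-generator, so that $h_t(\Phi_{\mathcal D})$ is defined. Then for every $t\in\mathbb R$,*
$$h_t(\Phi_{\mathcal C/\mathcal D})\le h_t(\Phi)\le\max\{h_t(\Phi_{\mathcal C/\mathcal D}),\,h_t(\Phi_{\mathcal D})\}.$$
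*The same holds for pretriangulated dg or $A_\infty$-categories over a field.*

This is the theorem from which [BCJKL] derive their comparison of entropies on wrapped and partially wrapped Fukaya categories. Their separate result on entropy under a duality hypothesis is not the subject of this note.

### Previous proofs

The lower bound is immediate. The only proof of the general upper bound that I know is the one in [BCJKL, §§3.2–3.3]. It has three stages.

1. An induction lifts a twisted complex from $\mathcal C/\mathcal D$ to $\mathcal C$. The lift keeps the $G$-components but acquires an uncontrolled number of components from $\mathcal D$.
2. A recursive substitution builds twisted complexes for the iterates $\Phi^{2^iN}$, tracking the two kinds of component separately.
3. The ratios of successive lengths are compared with the ratios of successive complexities, with separate cases for entropy $-\infty$.

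For an admissible subcategory and an autoequivalence, Kim [K, §2.3] gave a short proof, and in that case the upper bound is an equality. His proof uses adjoint functors, which a general $\mathcal D$ does not provide.

### What is new

We replace these three stages by one function:
$$\nu(X)=\limsup_{n\to\infty}\frac{\delta_{\mathcal C}(G,\Phi^nX)}{\delta_{\mathcal C}(G,\Phi^nG)}.$$
It is subadditive on exact triangles. If $h_t(\Phi)>h_t(\Phi_{\mathcal D})$, it vanishes on $\mathcal D$. It is then subadditive on exact triangles of $\mathcal C/\mathcal D$, and so bounds complexity in the quotient from below. Evaluating it at $\Phi^mG$ proves the theorem.

The proof has no lifting lemma, no recursive construction and no separate cases for $-\infty$. It uses only the definitions, the octahedral axiom and the textbook description of a Verdier quotient. It also yields the following refinement.

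**Theorem B.** *Without assuming that $\mathcal D$ has a split-generator,*
$$h_t(\Phi)=\max\Big\{h_t(\Phi_{\mathcal C/\mathcal D}),\ \sup_{X\in\mathcal D}\,\limsup_{n\to\infty}\frac1n\log\delta_{\mathcal C}(G,\Phi^nX)\Big\}.$$

Subadditive functions on triangulated categories are a familiar tool. The axioms in §2 are a variant of the mass functions used in [I] and [FFHKL], and of the rank functions of Chuang and Lazarev [CL], who study the Verdier quotient by the objects of rank zero. Parts (i) and (ii) of the lemma below are standard; compare [DHKK, §2.1] and [I]. The new step is the construction of $\nu$ and its use on the quotient.

## 2. Gauges

A *gauge* on a triangulated category is a function $\nu$ from isomorphism classes of objects to $[0,\infty)$ such that $\nu(0)=0$ and

- **(a)** $\nu(X[1])=e^t\,\nu(X)$;
- **(b)** $\nu(X)\le\nu(X\oplus X')$;
- **(c)** $\nu(Y)\le\nu(X)+\nu(Z)$ for every exact triangle $X\to Y\to Z\to X[1]$.

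The composite of a gauge with an exact functor is a gauge. So is a positive multiple of a gauge, and so is the pointwise $\limsup$ of a sequence of gauges, provided it is finite.

We use the following standard facts about the quotient functor $Q\colon\mathcal C\to\mathcal C/\mathcal D$; see [N, §2.1].

- **(V1)** $Q$ is exact and is the identity on objects. Every exact triangle of $\mathcal C/\mathcal D$ is isomorphic to the image of an exact triangle of $\mathcal C$.
- **(V2)** Every morphism $X\to Y$ of $\mathcal C/\mathcal D$ has the form $Q(f)Q(s)^{-1}$, for morphisms $s\colon W\to X$ and $f\colon W\to Y$ of $\mathcal C$ with $Q(s)$ invertible.
- **(V3)** $Q(K)\cong0$ if and only if $K$ is a direct summand of an object of $\mathcal D$.

**Lemma.** *Let $E$ be a split-generator of a triangulated category $\mathcal T$.*

*(i) The function $\delta_{\mathcal T}(E,-)$ is a gauge.*

*(ii) Every gauge $\nu$ on $\mathcal T$ satisfies $\nu(X)\le\delta_{\mathcal T}(E,X)\,\nu(E)$ for all $X$.*

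*(iii) A gauge on $\mathcal C$ that vanishes on $\mathcal D$ is also a gauge on $\mathcal C/\mathcal D$.*

*Proof.* (i) The empty tower gives $\delta_{\mathcal T}(E,0)=0$. Shifting a tower by $\pm1$ multiplies its weight by $e^{\pm t}$, which gives (a). A tower for $X\oplus X'$ is a tower for $X$, which gives (b).

For (c), take towers ending in $X\oplus X'$ and $Z\oplus Z'$. Adding split triangles to the given one yields an exact triangle
$$X\oplus X'\to Y\oplus X'\oplus Z'\to Z\oplus Z'\to (X\oplus X')[1].$$
By the octahedral axiom, the two towers concatenate to a tower for $Y$, and their weights add.

(ii) For a tower for $X$, properties (a) and (c) give $\nu(X_i)\le\nu(X_{i-1})+e^{d_it}\nu(E)$. By (b), $\nu(X)\le\nu(X_r)\le\nu(E)\sum_ie^{d_it}$. Take the infimum over towers.

(iii) Let $u\colon A\to B$ be a morphism of $\mathcal C$ with $Q(u)$ invertible, and let $K$ be its cone. Then $\nu(K)=0$ by (V3) and (b), and $\nu(K[-1])=0$ by (a). Applying (c) to the triangles $A\to B\to K$ and $K[-1]\to A\to B$ gives $\nu(A)=\nu(B)$.

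If the morphism $Q(f)Q(s)^{-1}$ in (V2) is an isomorphism, then both $Q(s)$ and $Q(f)$ are invertible, so $\nu(X)=\nu(W)=\nu(Y)$. Thus $\nu$ is constant on isomorphism classes of $\mathcal C/\mathcal D$. Properties (a)–(c) now pass to $\mathcal C/\mathcal D$ by (V1). $\square$

## 3. Proof of Theorem A

Put
$$a_n=\delta_{\mathcal C}(G,\Phi^nG),\qquad b_n=\delta_{\mathcal C/\mathcal D}(G,\Phi^nG),\qquad h=h_t(\Phi).$$
The functor $Q$ sends a $G$-tower to a $G$-tower of the same weight. Hence $G$ split-generates $\mathcal C/\mathcal D$, and $b_n\le a_n$. This gives the lower bound
$$h_t(\Phi_{\mathcal C/\mathcal D})\le h.\tag{1}$$
Note that if $h>-\infty$, then $a_n>0$ for all large $n$.

**Proposition.** *Suppose that $h>-\infty$ and that $\delta_{\mathcal C}(G,\Phi^nX)/a_n\to0$ for every $X\in\mathcal D$. Then $h\le h_t(\Phi_{\mathcal C/\mathcal D})$.*

*Proof.* For large $n$, put $\nu_n(X)=\delta_{\mathcal C}(G,\Phi^nX)/a_n$. By Lemma (i), this is a gauge on $\mathcal C$, and $\nu_n(G)=1$. By Lemma (ii), $\nu_n(X)\le\delta_{\mathcal C}(G,X)$. So $\nu=\limsup_n\nu_n$ is finite, and it is a gauge with $\nu(G)=1$.

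By hypothesis $\nu$ vanishes on $\mathcal D$, so by Lemma (iii) it is a gauge on $\mathcal C/\mathcal D$. Applying Lemma (ii) in $\mathcal C/\mathcal D$ gives, for every $m\ge1$,
$$\limsup_{n\to\infty}\frac{a_{n+m}}{a_n}=\nu(\Phi^mG)\le b_m.$$
The usual comparison between the root and ratio tests, applied to the sequence $(a_{km})_k$, now gives
$$e^{mh}=\lim_{k\to\infty}a_{km}^{1/k}\le\limsup_{k\to\infty}\frac{a_{km+m}}{a_{km}}\le b_m.$$
Thus $h\le\frac1m\log b_m$ for all $m\ge 1$. Let $m\to\infty$. $\square$

*Proof of the upper bound.* If $h\le h_t(\Phi_{\mathcal D})$, there is nothing to prove. Otherwise choose real numbers $\alpha,\beta$ with $h_t(\Phi_{\mathcal D})<\alpha<\beta<h$. Let $D$ be a split-generator of $\mathcal D$, and let $X\in\mathcal D$. Apply Lemma (ii) in $\mathcal D$, first to the gauge $\delta_{\mathcal C}(G,\Phi^n(-))$ and then to the gauge $\delta_{\mathcal C}(G,-)$:
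$$\begin{aligned}
\delta_{\mathcal C}(G,\Phi^nX)&\le\delta_{\mathcal D}(D,X)\,\delta_{\mathcal C}(G,\Phi^nD)\\
&\le\delta_{\mathcal D}(D,X)\,\delta_{\mathcal D}(D,\Phi^nD)\,\delta_{\mathcal C}(G,D)=O(e^{n\alpha}).
\end{aligned}$$
Since $a_n\ge e^{n\beta}$ for large $n$, the Proposition applies and gives $h\le h_t(\Phi_{\mathcal C/\mathcal D})$. $\square$

**The dg and $A_\infty$ statements.** These follow by passing to the homotopy category $H^0$, for two reasons.

First, [BCJKL] define complexity using one-sided twisted complexes in place of towers, and this gives the same number. A twisted complex with components $G[d_i]$ is filtered by subcomplexes with these components as successive quotients, so it gives a tower in $H^0$. Conversely, each step of a tower is the cone of a morphism $G[d_i-1]\to X_{i-1}$. Forming that cone on a cocycle representative adds exactly one component $G[d_i]$ to a twisted complex for $X_{i-1}$.

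Second, for pretriangulated dg categories $\mathcal D\subset\mathcal C$ over a field, the natural functor $H^0(\mathcal C)/H^0(\mathcal D)\to H^0(\mathcal C/\mathcal D)$ is an exact equivalence [Dr, Theorem 3.4]. It is compatible with the quotient functors, so both sides give the same numbers $b_n$.

The $A_\infty$ quotient is defined in [BCJKL] through quasi-equivalent dg categories, so it is covered as well. The $\mathbb Z/2$-graded version is the case $t=0$ with a $2$-periodic shift. This completes the proof of Theorem A.

## 4. The exact formula

*Proof of Theorem B.* Neither (1) nor the Proposition uses a generator of $\mathcal D$. For $X\in\mathcal D$, write
$$g(X)=\limsup_{n\to\infty}\frac1n\log\delta_{\mathcal C}(G,\Phi^nX).$$
Lemma (ii) gives $\delta_{\mathcal C}(G,\Phi^nX)\le\delta_{\mathcal C}(G,X)\,a_n$, so $g(X)\le h$. Together with (1), this shows that the maximum in Theorem B is at most $h$.

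If $h_t(\Phi_{\mathcal C/\mathcal D})=h$, we are done. Otherwise $h>-\infty$, and by the Proposition there are $X\in\mathcal D$ and $c>0$ such that $\delta_{\mathcal C}(G,\Phi^nX)\ge c\,a_n$ for infinitely many $n$. For this object, $g(X)=h$. $\square$

**Example.** To get equality, growth in $\mathcal D$ must be measured with the generator of $\mathcal C$. Let $k$ be a field, $R=k[x]$ and $t=0$. Take $\mathcal C=\operatorname{Perf}(R)$ and $G=R$. Let $\mathcal D$ be the thick subcategory generated by $D=R/(x)$, and let $\Phi$ be derived extension of scalars along $x\mapsto x^2$. Pullback functors of this kind are studied in [MM].

Since $\Phi(R)\cong R$, we have $h_0(\Phi)=0$. Also $\Phi^nD\cong R/(x^{2^n})$, so $\Phi$ preserves $\mathcal D$, and the two-term free resolution gives $\delta_{\mathcal C}(R,\Phi^nD)\le2$.

On the other hand, the total dimension of cohomology is a gauge on $\mathcal D$. Lemma (ii) therefore gives $\delta_{\mathcal D}(D,\Phi^nD)\ge2^n$, and a composition series gives equality. Hence $h_0(\Phi_{\mathcal D})=\log2>h_0(\Phi)$, and the upper bound in Theorem A is strict here.
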